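\documentclass[11pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{defi}[theorem]{Definition}
\newtheorem{rema}[theorem]{Remark}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\CP}{\mathbb{CP}}
\newcommand{\FF}{\mathcal F}
\newcommand{\GG}{\mathcal G}
\newcommand{\OO}{\mathcal O}
\newcommand{\Sing}{\mathrm{Sing}}
\newcommand{\Mon}{\mathrm{Mon}}
\newcommand{\vol}{\mathrm{vol}}

\begin{document}

\title[Thom's problem in dimension at least three]{Thom's problem and classification of singular holomorphic foliations in dimension at least three}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that a germ of holomorphic foliation by curves with an isolated singularity in $(\C^n,0)$, $n\ge3$, is determined up to analytic conjugacy by its transverse dynamics. No other hypothesis is made on the singularity: the sliding invariants, which are needed in the plane, disappear. The result extends to singular sets of codimension at least three, and this bound is sharp. As a consequence we obtain, for every $n\geq 3$, classes of degenerate germs, defined by conditions on a finite jet, whose topological type determines their analytic type up to complex conjugation.
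\end{abstract}

\maketitle

\section{Introduction}
Thom asked whether the analytic type of a germ of singular foliation can be recovered from its separatrices and its holonomy. In $(\C^2,0)$ one has to use the holonomy of the exceptional divisor \cite{Mou}, and there are positive answers for cusps \cite{Mou,CM} and for quasi-homogeneous foliations \cite{Gen}. In general the answer is negative: the unfoldings of Mattei \cite{Mat} change the analytic type and preserve all the transverse dynamics. The missing invariants have been described for several classes of germs in \cite{ORV,CG} and by Truong \cite{Tru}, whose \emph{slidings} measure how local conjugacies fail to glue along the leaves.

In higher dimension the results known to us are of two kinds. For germs with a suitable nonzero linear part, the holonomy of one separatrix determines the foliation \cite{EI,Rei,Cha}. On compact manifolds, G\'omez-Mont \cite{GM} proved, under a cohomological condition, that deformations preserving the transverse structure are trivial. Neither compares two arbitrary degenerate germs. This paper shows that for isolated singularities in dimension at least three no invariant is missing. Since such a germ may have no separatrix \cite{GML}, we read the transverse dynamics on a whole punctured neighborhood of the singular point.

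\subsection{Preliminaries}
All foliations are holomorphic and have leaves of dimension one. A germ $\FF$ of singular foliation in $(\C^n,0)$ is defined by a vector field $X$ whose zero set $\Sing(\FF)$ contains $0$ and has codimension at least two. Two germs, defined by $X$ and $Y$, are \emph{analytically conjugated} if
\begin{equation}\label{conj}
D\Phi\cdot X=g\cdot (Y\circ\Phi)
\end{equation}
for a germ of biholomorphism $\Phi$ of $(\C^n,0)$ and a unit $g$. A \emph{topological conjugacy} is a germ of homeomorphism of $(\C^n,0)$ that sends singular set onto singular set and leaves onto leaves. It is \emph{transversely holomorphic} if it pulls back local holomorphic first integrals at regular points to holomorphic functions. We will also need maps that are not injective.

\begin{defi}
Let $\FF$, $\FF'$ be regular foliations on manifolds $M$, $M'$ of dimension $n$. A continuous map $h:M\to M'$ is transversely biholomorphic if, for every $a\in M$ and every germ of holomorphic submersion $w:(M',h(a))\to\C^{n-1}$ defining $\FF'$, the germ $w\circ h$ at $a$ is a holomorphic submersion defining $\FF$.
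\end{defi}

A transversely holomorphic conjugacy has this property outside the singular set, because the maps that it induces between small transversals are holomorphic and injective.

\subsection{Monodromy groupoid}
The transverse dynamics can be described without any ambient homeomorphism. Let $\FF$ be defined on a pseudoconvex neighborhood $U$ of $0$ by a vector field vanishing only at $0$. Let $T$ be a countable disjoint union of transversals meeting every leaf in $U\setminus\{0\}$. The \emph{monodromy groupoid} $\Mon(\FF,U,T)$ consists of the paths in the leaves with endpoints in $T$, up to homotopy in the leaves. Lifting paths to nearby leaves defines its topology and its action on $T$, which gives the holonomy pseudogroup. We say that two germs have \emph{conjugated monodromies} if, for some choices of $(U,T)$ and $(U',T')$, there is an isomorphism between these topological groupoids that induces a biholomorphism $T\to T'$. A related invariant is used in \cite{MM} for the topological classification in the plane.

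\subsection{The sliding class}
Let $h:M\to M'$ be transversely biholomorphic, the foliations being defined by nonvanishing vector fields $X$ and $Y$. Cover $M'$ by flow boxes $V_i$ with coordinates $(\tau_i,w_i)\in\C\times\C^{n-1}$ such that $Y=\partial/\partial\tau_i$. Each $\tau_i-\tau_j$ is a first integral of $Y$. Hence the functions
\begin{equation}\label{cocycle}
c_{ij}=(\tau_i-\tau_j)\circ h\quad\text{on } h^{-1}(V_i\cap V_j)
\end{equation}
are holomorphic and satisfy $X(c_{ij})=0$, although $\tau_i\circ h$ is only continuous.

\begin{defi}
The sliding class of $h$ is the class of $(c_{ij})$ in $H^1(M,\OO)$.
\end{defi}

It is an additive counterpart of the slidings of \cite{Tru} and of the classes attached to deformations in \cite{GM,Mat}. On a punctured ball of dimension at least three it vanishes. If the flow of $Y$ were complete, we could then make $h$ holomorphic by sliding it along the leaves. But the flow of a germ is not complete, and we have no bound on the time needed. Overcoming this is the main point of the paper.

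\subsection{Statement of the main results}

\begin{theorem}\label{thr1}
Let $\FF$ and $\FF'$ be germs of singular foliations in $(\C^n,0)$, and suppose that $\Sing(\FF)$ has codimension at least three. The following statements are equivalent:
\begin{enumerate}
\item[(i)] $\FF$ and $\FF'$ are analytically conjugated.
\item[(ii)] $\FF$ and $\FF'$ are conjugated by a transversely holomorphic homeomorphism.
\end{enumerate}
If both singularities are isolated, they are also equivalent to:
\begin{enumerate}
\item[(iii)] $\FF$ and $\FF'$ have conjugated monodromies.
\end{enumerate}
\end{theorem}

The theorem covers every isolated singularity in dimension $n\ge3$, whatever its multiplicity, resonances or dicritical behavior. The two germs need not be close or joined by a deformation. In codimension two the statement is false for every $n\geq2$ (Remark \ref{sharp}). The theorem also has a global consequence for foliations of $\CP^n$ (Corollary \ref{proj}).

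When the dynamics is rich, transverse holomorphy is automatic. Use coordinates $(x,y_1,\ldots,y_{n-2},z)$ on $\C^n$, and let $\mathcal V_\nu$ be the vector space of homogeneous vector fields of degree $\nu$ tangent to the hyperplanes $\{y_i=0\}$. Denote by $\overline\FF$ the image of $\FF$ under complex conjugation.

\begin{theorem}\label{thr2}
Let $\nu\ge n\ge3$. Lebesgue almost every $X_\nu\in\mathcal V_\nu$ has the following property. Let $\FF$ be defined by $X=X_\nu+\cdots$, with arbitrary convergent terms of higher order. Then $\FF$ has an isolated singularity, and every germ of foliation topologically conjugated to $\FF$ is analytically conjugated to $\FF$ or to $\overline\FF$.
\end{theorem}

This cannot happen in the plane for a germ of multiplicity at least three with generic leading part. There the holonomy is topologically rigid \cite{CS}, but the unfoldings of \cite{Mat} are topologically trivial and change the cross-ratios of the tangent cone.

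Section \ref{sec2} constructs an analytic conjugacy from a transversely biholomorphic map. Theorem \ref{thr1} is deduced in Section \ref{sec3}, and Theorem \ref{thr2} is proved in Section \ref{sec4}.

\section{Conjugacy through the envelope of holomorphy}\label{sec2}
We use three classical results.
\begin{enumerate}
\item[(F1)] If $B\subset\C^n$ is a ball and $A\subset B$ is analytic of codimension at least three, then $H^1(B\setminus A,\OO)=0$ \cite{Sch}.
\item[(F2)] A domain $W\subset\C^N$ is an open subset of a connected Stein manifold $\widehat W$, its envelope of holomorphy, to which all holomorphic functions on $W$ extend. The extended coordinates form a local biholomorphism $\widehat W\to\C^N$ \cite[\S5.4]{Hor}. Holomorphic maps from $W$ to a Stein manifold extend as well, as one sees by embedding the target.
\item[(F3)] A Stein manifold $Z$ satisfies $H_k(Z,\Z)=0$ for $k>\dim_\C Z$ \cite{AF}.
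\end{enumerate}
Envelopes of holomorphy were applied to foliations by Ilyashenko and Suzuki, see \cite[\S2.3]{Bru}. Step 3 below is of the same nature as Alexander's theorems on hulls of graphs over a sphere \cite{Ale1,Ale2}.

\begin{prop}\label{key}
Let $B\subset\C^n$ be a ball centered at $0$ and $A\subset B$ an analytic set of codimension at least three. Let $X$ be a holomorphic vector field on $B$ that vanishes at $0$ and has no zero outside $A$. Let $Y$ be a holomorphic vector field on a pseudoconvex domain $U'\subset\C^n$ containing $0$, and let
$$h:B\setminus A\longrightarrow U'\setminus\{Y=0\}$$
be transversely biholomorphic.
\begin{enumerate}
\item[(a)] There are a point $b\in U'$, a germ of biholomorphism $\Phi:(\C^n,0)\to(\C^n,b)$ and a unit $g$ satisfying \eqref{conj}.
\item[(b)] Let $P$ be a linear subspace of dimension three such that $0$ is isolated in $P\cap A$. If $h(x)\to0$ when $x\to0$ in $P$, we can take $b=0$.
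\end{enumerate}
\end{prop}

\begin{proof}
Since $A$ has codimension at least three, there is always a three-dimensional subspace $P$ such that $0$ is isolated in $P\cap A$. We fix one, namely the given one in case (b).

\medskip
\emph{Step 1: a holomorphic map near a graph.} Take the cocycle \eqref{cocycle}. By (F1), there are holomorphic functions $f_i$ on $h^{-1}(V_i)$ with $c_{ij}=f_i-f_j$. The formulas
$$u=\tau_i\circ h-f_i,\qquad g=X(f_i)$$
define a continuous function $u$ and a holomorphic function $g$ on $B\setminus A$. The function $g$ extends holomorphically to $B$. Let
$$W=\{(x,t)\in(B\setminus A)\times\C:\ |t-u(x)|<r(x)\},$$
$$\Psi(x,t)=\exp[(t-u(x))Y](h(x)).$$
Here $r$ is continuous, positive, and so small that each disc $\{\exp[sY](h(x)):|s|\le r(x)\}$ lies in one of the flow boxes. The set $W$ is a domain in $\C^{n+1}$. In the box $V_i$ we have
\begin{equation*}
\tau_i\circ\Psi(x,t)=t+f_i(x),\qquad w_i\circ\Psi(x,t)=w_i\circ h(x).
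\end{equation*}
Therefore $\Psi:W\to U'$ is a \emph{holomorphic} submersion, and the kernel of $D\Psi$ is spanned by $\widehat X=X-g\,\partial/\partial t$. Consequently
\begin{equation}\label{ident}
\frac{\partial\Psi}{\partial t}=Y\circ\Psi,\qquad D_x\Psi\cdot X=g\cdot(Y\circ\Psi),\qquad \Psi^*\vol_n=J\cdot\iota_{\widehat X}\vol_{n+1},
\end{equation}
where $\vol_k$ is the standard holomorphic volume form of $\C^k$ and $J$ is holomorphic without zeros on $W$.

\medskip
\emph{Step 2: extension.} By (F2), the coordinates extend to a local biholomorphism $(x,t):\widehat W\to B\times\C$, and $\Psi$ extends to a map $\widehat W\to U'$. Both $J$ and $1/J$ extend, so $J$ has no zero on $\widehat W$. The identities \eqref{ident} hold on $\widehat W$ by analytic continuation.

\medskip
\emph{Step 3: the envelope has a point above the origin.} Put
$$Z=x^{-1}(P)\subset\widehat W,\qquad Z_0=x^{-1}(0)\subset Z.$$
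As a closed submanifold of $\widehat W$, the manifold $Z$ is Stein. Its dimension is four, so (F3) gives
\begin{equation}\label{hom}
H_5(Z,\Z)=H_6(Z,\Z)=0.
\end{equation}
For small $\varepsilon>0$, let $K_\varepsilon\subset Z$ be the graph of $u$ over the $5$-sphere of radius $\varepsilon$ in $P$. All these graphs define the same class $[K]\in H_5(Z\setminus Z_0,\Z)$. The map $x$ sends it to a generator of $H_5(P\setminus\{0\},\Z)$. Thus $[K]\ne0$, and \eqref{hom} forces $Z_0\neq\emptyset$.

\medskip
\emph{Step 4: every point of $Z_0$ gives a conjugacy.} Near such a point, $\Psi$ is a holomorphic map of the variables $(x,t)$, defined near some $(0,t_0)$. By the last identity in \eqref{ident}, its critical set is $\{\widehat X=0\}$. This set is contained in $A\times\C$, so its codimension is at least three. On the other hand, it is the inverse image by $D\Psi$ of the variety of $n\times(n+1)$ matrices of rank less than $n$, which is irreducible of codimension two. Such an inverse image has codimension at most two at each of its points. Hence the critical set is empty.

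Since $X(0)=0$, it follows that $g(0)\ne0$ and that the kernel of $D\Psi(0,t_0)$ is spanned by $\partial/\partial t$. So $\Phi=\Psi(\cdot,t_0)$ is a germ of biholomorphism, and it satisfies \eqref{conj} by \eqref{ident}. This proves (a), with $b$ any value of $\Psi$ on $Z_0$.

\medskip
\emph{Step 5: proof of (b).} Since $g(0)\neq 0$, the second identity in \eqref{ident} gives $Y\circ\Psi=0$ on $Z_0$. By the first one, $\Psi$ is locally constant on $Z_0$. Suppose that $\Psi$ has no zero on $Z_0$. By \eqref{hom}, some $K_{\varepsilon_0}$ bounds a chain in $Z$. Choose $\delta>0$ such that $|\Psi|\geq\delta$ on the compact set where this chain meets $Z_0$. Then $Z_0$ is the disjoint union of the closed sets
$$Z_-=Z_0\cap\{|\Psi|<\delta\},\qquad Z_+=Z_0\cap\{|\Psi|\ge\delta\},$$
and $[K]$ vanishes in $Z\setminus Z_-$. Since $\Psi(x,u(x))=h(x)$, for small $\varepsilon$ the graph $K_\varepsilon$ lies in the Stein open subset $\{|\Psi|<\delta\}$ of $Z$. It bounds there by (F3), so $[K]$ also vanishes in $Z\setminus Z_+$. But by \eqref{hom} and the Mayer--Vietoris sequence, the map
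$$H_5(Z\setminus Z_0,\Z)\to H_5(Z\setminus Z_-,\Z)\oplus H_5(Z\setminus Z_+,\Z)$$
is injective. This contradicts $[K]\ne0$.
\end{proof}

\section{Analytic classification of foliations}\label{sec3}

\begin{proof}[Proof of Theorem \ref{thr1}]
Clearly (i) implies (ii) and, for isolated singularities, (iii).

\medskip
((ii)$\Rightarrow$(i)) Choose balls $B$ and $U'$ on which the foliations are defined and such that the conjugacy $h$ sends $B$ into $U'$. Proposition \ref{key}(b) applies with $A=\Sing(\FF)$.

\medskip
((iii)$\Rightarrow$(i)) Let $\Theta:\Mon(\FF,U,T)\to\Mon(\FF',U',T')$ be the isomorphism and $\psi:T\to T'$ the induced biholomorphism. Following the idea of Haefliger's classifying spaces \cite{Hae}, we realize $\Theta$ by a map.

Let $\mathcal T$ be the set of homotopy classes of paths in the leaves of $\FF'$ that start on $T'$. By a theorem of Ilyashenko on singular foliations by curves of Stein manifolds \cite{Ily}, $\mathcal T$ is a Hausdorff complex manifold. The starting point defines a submersion $\mathcal T\to T'$, whose fibers are the universal coverings of the leaves, and the endpoint defines a local biholomorphism $\mathcal T\to U'\setminus\{0\}$. No leaf is compact, so the fibers are diffeomorphic to $\mathbb R^2$.

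Cover $U\setminus\{0\}$ by open sets $O_i$ carrying continuous families of paths $\gamma_i(x)$ in the leaves of $\FF$, from $x$ to a point $\pi_i(x)\in T$. Each $\pi_i$ is a holomorphic submersion defining $\FF$. On $O_i\cap O_j$, the paths $\gamma_{ij}(x)=\gamma_i(x)^{-1}\gamma_j(x)$ form a continuous cocycle with values in $\Mon(\FF,U,T)$. Concatenation with $\Theta(\gamma_{ij}(x))$ glues the manifolds $(\psi\circ\pi_i)^*\mathcal T$ and preserves endpoints. We obtain a manifold $N$, a submersion $N\to U\setminus\{0\}$ with fibers diffeomorphic to $\mathbb R^2$, and an endpoint map $N\to U'\setminus\{0\}$.

A surjective submersion with all fibers diffeomorphic to $\mathbb R^2$ is a locally trivial bundle \cite{Mei}, so it has a continuous section. Composing this section with the endpoint map gives $h:U\setminus\{0\}\to U'\setminus\{0\}$. Locally, $h(x)$ is the endpoint of a continuous family of paths in the leaves starting at $\psi(\pi_i(x))$. Thus its transverse coordinate is the composition of $\psi\circ\pi_i$ with a holonomy map, and $h$ is transversely biholomorphic. Apply Proposition \ref{key}(a) on a ball in $U$. The point $b$ is singular for $\FF'$ by \eqref{conj}, so $b=0$.
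\end{proof}

\begin{rema}
We only used that $\Theta$ is a continuous morphism above $\psi$. If the holonomy representation of every leaf of $\FF'$ is injective, $\Mon(\FF',U',T')$ is the groupoid of germs of the holonomy pseudogroup. In that case an analytic conjugacy between the two holonomy pseudogroups already implies (i). We do not know whether it does when injectivity fails for both foliations.
\end{rema}

\begin{rema}\label{sharp}
The functions $f_s=xy(x+y)(x+sy)$, $s\ne0,1$, are related by germs of homeomorphisms $h$ with $f_{s'}\circ h=f_s$ \cite{Tim}. These are transversely holomorphic conjugacies between the foliations of their Hamiltonian vector fields. The same holds for $h\times\mathrm{Id}$ when these fields are viewed on $\C^2\times\C^{n-2}$, where their singular set has codimension two. The linear part of an analytic conjugacy would preserve the plane spanned by the values of the fields, and would match the four invariant lines in it. Their cross-ratio depends on $s$, so (ii) does not imply (i).
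\end{rema}

The following statement needs neither a deformation, as in \cite{GM}, nor a homeomorphism close to the identity, as in \cite{LR}.

\begin{coro}\label{proj}
Let $\FF$ and $\FF'$ be foliations of $\CP^n$, and suppose that $\Sing(\FF)$ has codimension at least three. If they are conjugated by a transversely holomorphic homeomorphism $h$, then they are conjugated by a projective transformation.
\end{coro}

\begin{proof}
Let $d$ be the degree of $\FF$ and $R$ the radial field of $\C^{n+1}$. Define $\FF$ by a homogeneous field $X$ of degree $d$. After adding a multiple of $R$, we may assume that $X$ has zero divergence. Put $A=\{X\wedge R=0\}$ and $\Omega=\iota_R\iota_X\vol_{n+1}$. Then $d\Omega=(d+n)\iota_X\vol_{n+1}$. If $w$ is a local submersion defining $\FF$, then $\Omega=k\,dw_1\wedge\dots\wedge dw_{n-1}$, where $k$ is homogeneous of degree $d+n$ and has no zero. By the formula for $d\Omega$, the map $(k,w)$ is a submersion defining the foliation of $X$.

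The map $x\mapsto k(x)\,dw_1\wedge\dots\wedge dw_{n-1}$ is a covering of degree $d+n$ from the simply connected set $\C^{n+1}\setminus A$ onto the complement of the zero section in the determinant of the conormal bundle of $\FF$. Define $d',Y,A',k'$ in the same way for $\FF'$. The homeomorphism $h$ induces an isomorphism between these two topological line bundles. Hence $d=d'$, and $h$ lifts to a map $\hat h:\C^{n+1}\setminus A\to\C^{n+1}\setminus A'$ commuting with homotheties. When $w=w'\circ h$ we have $(k',w')\circ\hat h=(k,w)$, so $\hat h$ is transversely biholomorphic.

If $d=0$, each foliation consists of the lines through a point and there is nothing to prove. Otherwise Proposition \ref{key}(b) applies to $\hat h$. The terms of degree $d$ in \eqref{conj} show that $D\Phi(0)$ sends $X$ to a multiple of $Y$.
\end{proof}

\section{Topological rigidity}\label{sec4}
By Theorem \ref{thr1}, we have to show that a topological conjugacy is transversely holomorphic, possibly after complex conjugation. We first do this near one leaf of the exceptional divisor, by finding flows in the closure of its holonomy. This method comes from the work of Ilyashenko, Shcherbakov, Nakai and Loray--Rebelo, see \cite{IY,Nak,LR}.

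Put $m=n-1\geq2$ and write $X_\nu=\beta_0\partial_x+\sum_{i<m}y_i\beta_i\partial_{y_i}+\beta_m\partial_z$. Let $\sigma$ be the blowing-up of the origin and $E\simeq\CP^m$ its exceptional divisor. In the chart $x=\xi w_m$, $y_i=w_iw_m$, $z=w_m$, we have
$$\tilde X=\frac{\sigma^*X}{w_m^{\nu-1}}=Q\,\partial_\xi+\sum_{i=1}^m w_iQ_i\,\partial_{w_i}+w_mX'.$$
Here $X'$ is a holomorphic field tangent to $E=\{w_m=0\}$, and
$$Q=\beta_0-\xi\beta_m,\qquad Q_i=\beta_i-\beta_m\ \ (i<m),\qquad Q_m=\beta_m,$$
the $\beta_i$ being evaluated at $(\xi,w_1,\ldots,w_{m-1},1)$. The induced foliation $\GG$ of $E$ leaves invariant the subspaces $E_k=\{y_1=\dots=y_k=0\}$, which decrease from $E_0=E$ to the line $L=E_{m-1}$.

Give the variables $w_i$ the weights $\omega_1=1$, $\omega_m=4$, and $\omega_i=2$ otherwise. Put $D_s(w)=(s^{\omega_i}w_i)_i$ and $q(\xi)=Q(\xi,0)$. Near the points of $L$ where $q\neq0$, the leaves are the solutions of
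$$\frac{dw_i}{d\xi}=w_i\big(a_i(\xi)+b_i(\xi)w_1\big)+\text{terms of weight at least }\omega_i+2,$$
where $a_i=Q_i(\xi,0)/q$ and $b_i=\partial_{w_1}(Q_i/Q)(\xi,0)$. Let $H$ be the holonomy group of $L$ on a transversal $\{\xi=\xi_0\}$. Rescaling the equation by $D_s$, we see that the holonomy $g$ of a loop $\gamma$ satisfies
\begin{equation}\label{form}
(D_s^{-1}\circ g\circ D_s)_i(w)=\alpha_iw_i(1+s\,\eta_iw_1)+O(s^2)
\end{equation}
uniformly on compact subsets of $\C^m$, where
$$\alpha_i=\exp\int_\gamma a_i\,d\xi,\qquad \eta_i=\int_\gamma b_i\,\chi\,d\xi,\qquad \chi(\xi)=\exp\int_{\xi_0}^{\xi}a_1\,d\xi .$$
The vectors $\alpha(g)\in(\C^*)^m$ and $\eta(g)\in\C^m$ depend only on $\gamma$ and $X_\nu$. The germs that preserve $\{w_m=0\}$ and have the form \eqref{form} constitute a group $\mathfrak G$. On this group $\alpha$ is a morphism, and $\eta(g\circ g')=\eta(g')+\alpha_1(g')\eta(g)$.

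\begin{lemma}\label{generic}
For almost every $X_\nu\in\mathcal V_\nu$, and for all terms of higher order:
\begin{enumerate}
\item[(G1)] The singularities of the blown-up foliation on $E$ all lie in the above chart. At each of them the $n$ eigenvalues are nonzero and have pairwise nonreal ratios.
\item[(G2)] At a singularity lying on $\{w_k=0\}$, $k<m$, no nonzero polynomial in $(\xi,w_k)$ vanishes on the separatrix of $\GG$ transverse to this hyperplane.
\item[(G3)] $\alpha(H)$ is dense in $(\C^*)^m$.
\item[(G4)] The vectors $\eta(g)$, for $g\in H$ with $\alpha(g)=1$, span $\C^m$.
\end{enumerate}
\end{lemma}

\begin{proof}
All four conditions depend only on $X_\nu$. For $I\subset\{1,\ldots,m-1\}$, let $S_I\subset E$ be the set where $y_i=0$ exactly for $i\in I$. At each $p\in S_I$ the fields induced by $\mathcal V_\nu$ span $T_pS_I$. So the pairs $(X_\nu,p)$ with $p\in S_I$ singular form a vector bundle $\mathcal Z_I$ over $S_I$. It is irreducible and has the same dimension as $\mathcal V_\nu$. Null subsets of $\mathcal Z_I$ therefore project to null sets, and it suffices to check (G1) and (G2) at almost every pair.

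Almost every pair has $z(p)\ne0$. Outside the discriminant, the condition on the eigenvalues fails on a real analytic set. Where it holds, the transverse separatrix is a graph over $w_k$, and the Taylor coefficients of its component $\xi=\varphi(w_k)$ are rational functions on $\mathcal Z_I$. The existence of a polynomial relation of given degree between $\varphi$ and $w_k$ is thus an algebraic condition. Hence one example is enough for each $I$ and $k\in I$. Choose $\lambda_0,\ldots,\lambda_m$ with nonreal ratios and $\lambda_k=1$, and take
$$Q=\lambda_0\xi+w_k+\xi w_k,\qquad Q_i=\begin{cases}\lambda_i& i\in I\cup\{m\},\\ \lambda_i(w_i-1)&\text{otherwise.}\end{cases}$$
If $I=\emptyset$, take $Q=\lambda_0\xi$. The singular point in $S_I$ with $\xi=0$ has eigenvalues $\lambda_0,\dots,\lambda_m$, and
$$\varphi(w_k)=\sum_{j\ge1}\frac{w_k^j}{(1-\lambda_0)\cdots(j-\lambda_0)}.$$
This entire function is not a polynomial, so it is transcendental.

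By (G1), $q$ has $\nu+1$ simple roots. Fix $q$. Then the $Q_i(\xi,0)$ are arbitrary polynomials of degree $\nu$ with prescribed leading coefficients. So the residues of $(a_1,\ldots,a_m)$ at $\nu$ of the roots are arbitrary vectors of $\C^m$. Since $\nu\ge m+1$, Kronecker's theorem shows that together with $\Z^m$ they almost always generate a dense subgroup. This gives (G3).

For a rational function $b$ with poles among the roots of $q$, let $\mathrm{per}(b)$ be the map $\gamma\mapsto\int_\gamma b\chi\,d\xi$ on the commutator subgroup of $\pi_1(\{q\ne0\},\xi_0)$. Condition (G4) holds if the $\mathrm{per}(b_i)$ are linearly independent. We claim that $\mathrm{per}$ is injective on $\{S/q:\deg S\le\nu-2\}$.

Suppose that $\mathrm{per}(S/q)=0$. The monodromy of a primitive of $S\chi/q$ is then an abelian group of affine maps. It does not consist of translations, because the residues of $a_1$ are nonreal. So it has a fixed point, which means that some primitive is $\phi\chi$ with $\phi$ single-valued. At a root of $q$, termwise integration gives a primitive equal to $\chi$ times a holomorphic function. Since $1/\chi$ is not single-valued there, this primitive is $\phi\chi$. Thus $\phi$ is entire. At infinity $a_1\sim1/\xi$, so $\chi$ has a simple pole and $S\chi/q=O(\xi^{-2})$. Hence $\phi\chi$ is bounded at infinity, $\phi=0$, and $S=0$.

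Finally, let $S_i(x,z)$ be homogeneous of degree $\nu-2$. Add to $X_\nu$ the field $y_1S_i\,y_i\partial_{y_i}$ if $i<m$, or $y_1S_m$ times the radial field if $i=m$. This adds $S_i(\xi,1)/q$ to $b_i$, and does not change $q$, the $a_j$ or the other $b_j$. As $\nu-1\ge m$, the claim gives linear independence outside a proper algebraic set of $(S_1,\ldots,S_m)$. Fubini's theorem gives (G4).
\end{proof}

From now on we assume (G1)--(G4). By (G1), $X$ has an isolated singularity. Let $h$ be a topological conjugacy from $\FF$ to a germ $\FF'$, defined on a neighborhood $U$ of $0$.

\begin{lemma}\label{local}
There is a neighborhood $\Delta$ of $0$ in $\{\xi=\xi_0\}$ such that either $h$, or $h$ followed by complex conjugation, is transversely holomorphic near every point of $\sigma(\Delta\setminus E)$.
\end{lemma}

\begin{proof}
By (G3), we can choose $f\in H$ with $\alpha(f)$ close to $(2^{-\omega_i})_i$. Let $\Lambda$ be the diagonal map with entries $\alpha(f)$. For $g\in\mathfrak G$, every monomial of $g_i$ other than $\alpha_iw_i$ has weight at least $\omega_i+1$. If $\alpha(f)$ is close enough, passing to $\Lambda^{-1}g\Lambda$ multiplies each of these monomials by a factor of modulus at most $2/3$. Therefore
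\begin{equation}\label{limit}
\Lambda^{-j}\circ g\circ\Lambda^j\longrightarrow \mathrm{diag}\,\alpha(g)
\end{equation}
at a geometric rate on compact subsets of $\C^m$. Applied to $g=\Lambda^{-1}f$, this shows that $\Lambda^{-j}f^j$ converges near $0$ to an element of $\mathfrak G$ with $\alpha=1$, which conjugates $f$ to $\Lambda$. We use it as a change of coordinates. Then $f=\Lambda$, and \eqref{form}, (G3) and (G4) remain true.

Let $\Delta$ be a polydisc so small that the paths defining $f$ on $\Delta$ stay in $\sigma^{-1}(U)$. Put $\Delta^*=\Delta\setminus E$. Pulling back the local first integrals of $\FF'$ by $h\circ\sigma$, we get the structure sheaf $\OO'$ of a second complex structure on the topological manifold $\Delta^*$. Call a map from an open subset of $\Delta^*$ to $\Delta^*$ \emph{admissible} if it is holomorphic for $\OO'$. Holonomy maps along paths in $\sigma^{-1}(U)$ are admissible. So are compositions and locally uniform limits of admissible maps.

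By \eqref{limit} and (G3), every invertible diagonal map is admissible wherever it takes $\Delta^*$ into $\Delta^*$. Choose $g^1,\ldots,g^m\in H$ with $\alpha=1$ whose vectors $\eta$ form a basis. The maps $g^j_s=D_s^{-1}g^jD_s$, with $g^j_0=\mathrm{Id}$, are admissible near any given compact subset of $\Delta^*$ for small $s$. By \eqref{form}, for small $c\in\C^m$,
$$\big(g^1_{c_1/N}\circ\dots\circ g^m_{c_m/N}\big)^N\longrightarrow\exp\Big[w_1\sum_{i,j}c_j\,\eta_i(g^j)\,w_i\partial_{w_i}\Big]\qquad(N\to\infty).$$
Hence the local complex flows of all the fields $v_i=w_i\partial_{w_i}$ and $w_1v_i$ are admissible.

We now work on $\Delta\cap(\C^*)^m$. Let $\kappa$ be a chart for $\OO'$ at some point. In the coordinates $\log w_i$, small translations are admissible. So the convolutions of $\kappa$ with smooth approximate identities are smooth maps with components in $\OO'$. They converge uniformly to $\kappa$, hence by Cauchy's estimates they are eventually charts for $\OO'$ at that point. Thus all sections of $\OO'$ are smooth. The derivative of a section along an admissible real flow is a locally uniform limit of sections, so it is again a section. Using real and imaginary times, we find that $\OO'$ is stable under
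$$v_i,\qquad w_1v_i,\qquad \bar v_i,\qquad \bar w_1\bar v_i .$$

If $v_i\phi\not\equiv0$ for some section $\phi$ and some $i$, then $w_1=(w_1v_i\phi)/(v_i\phi)$ is a section of $\OO'$ near some point. By the action of the diagonal maps, it is a section everywhere. In the same way, if some $\bar v_i\phi\not\equiv0$, then $\bar w_1$ is a section everywhere. A nonconstant function and its conjugate cannot both be holomorphic for $\OO'$. So either all sections of $\OO'$ are holomorphic or all are antiholomorphic. By Riemann's extension theorem, the same alternative holds on $\Delta^*$.
\end{proof}

To propagate this property we use the holomorphic Hadamard--Perron theorem \cite[\S7]{IY}. Let $p$ be a zero of a holomorphic vector field $v$, and let $\theta\in\C^*$ be such that all the eigenvalues of $\theta v$ at $p$ have nonzero real part. The local stable and unstable manifolds $W^s$, $W^u$ of the real flow of $\theta v$ are complex submanifolds tangent to $v$. The manifold $W^u$ lies in every invariant submanifold whose tangent space contains $T_pW^u$. Moreover, as for any hyperbolic zero:
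\begin{enumerate}
\item[($*$)] if $p_j\to p$ and $p_j\notin W^s$, the forward orbits of the $p_j$ first leave a fixed small ball around $p$ at points whose limits belong to $W^u\setminus\{p\}$.
\end{enumerate}

\begin{lemma}\label{accum}
The closure of every leaf of $\GG$ contains a regular point of $L$.
\end{lemma}

\begin{proof}
The closure of a leaf is invariant. By induction, it is enough to prove that the closure $K$ of a leaf $\ell\subset E_{k-1}$ contains a regular point of $E_k$. Suppose that it does not. On the affine space $E_{k-1}\setminus E_k$ the foliation is defined by a polynomial vector field, so it has no bounded leaf, by Liouville's theorem. Hence $K\cap E_k$ is a nonempty finite set of singularities.

Let $p$ be one of them. We work in $E_{k-1}$, and denote by $\mu$ the eigenvalue at $p$ normal to $E_k$. Choose $\theta_\pm$ such that $\theta_\pm\mu$ has negative real part and is close to $\pm\sqrt{-1}$. Both unstable manifolds lie in $E_k$. By ($*$), near $p$ the set $K$ lies in both stable manifolds. By (G1), every other eigenvalue is contracting for exactly one of $\theta_\pm$. So the two stable manifolds meet transversely along the separatrix transverse to $E_k$, and $K$ coincides with this separatrix near $p$.

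Consider the polynomials $F$ of degree at most $d$ in the two affine functions $x/y_k=\xi/w_k$ and $z/y_k=1/w_k$. Require that $F$ tend to zero at $E_k$ along each of these finitely many separatrices, and that it vanish at the singularities in $E_{k-1}\setminus E_k$. These are $O(d)$ linear conditions on a space of dimension $(d+1)(d+2)/2$. So there is a solution $F\ne0$ for large $d$. By (G2), $F$ does not vanish identically on $K\setminus E_k$. Thus $|F|$ attains a positive maximum on $K\setminus E_k$, along a compact set of regular points. By the maximum principle this set is a union of leaves. They are bounded, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thr2}]
Take $X_\nu$ as in Lemma \ref{generic}. After replacing $\FF'$ by $\overline{\FF'}$ if necessary, the first case of Lemma \ref{local} holds. Let $E'\subset E$ be the open set of points having a neighborhood $N$ such that $h$ is transversely holomorphic on $\sigma(N\setminus E)$. Transverse holomorphy is preserved by holonomy along paths in $U$, so $E'$ contains every leaf of $\GG$ that it meets. It contains the regular part of $L$ by Lemma \ref{local}, and therefore every regular point of $E$ by Lemma \ref{accum}.

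Let $p\in E$ be a singularity of $\tilde X$. By (G1) we can choose $\theta$ such that the eigenvalue normal to $E$ is contracting and at least one other eigenvalue is expanding. Then $W^u\setminus\{p\}\subset E'$, and $W^s$ is a proper complex submanifold of the ambient space. By ($*$), $h\circ\sigma$ is transversely holomorphic at all points close to $p$ outside $E\cup W^s$. The pull-backs of first integrals are continuous, so by Riemann's theorem they are also holomorphic across $W^s\setminus E$. Hence $p\in E'$.

Consequently $E'=E$, and $h$ is transversely holomorphic on a punctured neighborhood of the origin. Theorem \ref{thr1} concludes the proof.
\end{proof}

\begin{thebibliography}{99}
\bibitem{Ale1} H. Alexander, \emph{Polynomial hulls of graphs}, Pacific J. Math. 147 (1991).
\bibitem{Ale2} H. Alexander, \emph{Linking and holomorphic hulls}, J. Differential Geom. 38 (1993).
\bibitem{AF} A. Andreotti, T. Frankel, \emph{The Lefschetz theorem on hyperplane sections}, Ann. of Math. 69 (1959).
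\bibitem{Bru} M. Brunella, \emph{Uniformisation of foliations by curves}, arXiv:0802.4432.
\bibitem{CG} G. Calsamiglia, Y. Genzmer, \emph{Classification and moduli spaces of dicritical singularities}, arXiv:1406.6498.
\bibitem{CM} D. Cerveau, R. Moussu, \emph{Groupes d'automorphismes de $(\C,0)$ et \'equations diff\'erentielles $ydy+\cdots=0$}, Bull. Soc. Math. France 116 (1988).
\bibitem{CS} D. Cerveau, P. Sad, \emph{Probl\`emes de modules pour les formes diff\'erentielles singuli\`eres dans le plan complexe}, Comment. Math. Helv. 61 (1986).
\bibitem{Cha} F. Chaves, \emph{Holonomy and equivalence of analytic foliations}, arXiv:2012.03638.
\bibitem{EI} P. M. Elizarov, Yu. S. Ilyashenko, \emph{Remarks on the orbital analytic classification of germs of vector fields}, Math. USSR Sb. 49 (1984).
\bibitem{Gen} Y. Genzmer, \emph{Analytical and formal classifications of quasi-homogeneous foliations in $(\C^2,0)$}, J. Differential Equations 245 (2008).
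\bibitem{GM} X. G\'omez-Mont, \emph{The transverse dynamics of a holomorphic flow}, Ann. of Math. 127 (1988).
\bibitem{GML} X. G\'omez-Mont, I. Luengo, \emph{Germs of holomorphic vector fields in $\C^3$ without a separatrix}, Invent. Math. 109 (1992).
\bibitem{Hae} A. Haefliger, \emph{Groupo\"ides d'holonomie et classifiants}, Ast\'erisque 116 (1984).
\bibitem{Hor} L. H\"ormander, \emph{An introduction to complex analysis in several variables}, 3rd ed., North-Holland, 1990.
\bibitem{Ily} Yu. S. Ilyashenko, \emph{Covering manifolds for analytic families of leaves of foliations by analytic curves}, Topol. Methods Nonlinear Anal. 11 (1998).
\bibitem{IY} Yu. S. Ilyashenko, S. Yakovenko, \emph{Lectures on analytic differential equations}, Grad. Stud. Math. 86, Amer. Math. Soc., 2008.
\bibitem{LR} F. Loray, J. C. Rebelo, \emph{Minimal, rigid foliations by curves on $\CP^n$}, J. Eur. Math. Soc. 5 (2003).
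\bibitem{MM} D. Mar\'in, J.-F. Mattei, \emph{Monodromy and topological classification of germs of holomorphic foliations}, Ann. Sci. \'Ec. Norm. Sup\'er. 45 (2012).
\bibitem{Mat} J.-F. Mattei, \emph{Modules de feuilletages holomorphes singuliers I. \'Equisingularit\'e}, Invent. Math. 103 (1991).
\bibitem{Mei} G. Meigniez, \emph{Submersions, fibrations and bundles}, Trans. Amer. Math. Soc. 354 (2002).
\bibitem{Mou} R. Moussu, \emph{Holonomie \'evanescente des \'equations diff\'erentielles d\'eg\'en\'er\'ees transverses}, in Singularities and dynamical systems, North-Holland, 1985.
\bibitem{Nak} I. Nakai, \emph{Separatrices for non solvable dynamics on $\C,0$}, Ann. Inst. Fourier 44 (1994).
\bibitem{ORV} L. Ortiz-Bobadilla, E. Rosales-Gonz\'alez, S. M. Voronin, \emph{Thom's problem for degenerated singular points of holomorphic foliations in the plane}, Mosc. Math. J. 12 (2012).
\bibitem{Rei} H. Reis, \emph{Equivalence and semi-completude of foliations}, Nonlinear Anal. 64 (2006).
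\bibitem{Sch} G. Scheja, \emph{Riemannsche Hebbarkeitss\"atze f\"ur Cohomologieklassen}, Math. Ann. 144 (1961).
\bibitem{Tim} J. G. Timourian, \emph{The invariance of Milnor's number implies topological triviality}, Amer. J. Math. 99 (1977).
\bibitem{Tru} Truong Hong Minh, \emph{Sliding invariants and classification of singular holomorphic foliations in the plane}, arXiv:1304.4805.
\end{thebibliography}

\end{document}
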